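\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\pg}{\succcurlyeq}

\begin{document}
\title{The anti-atom problem beyond type three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(S)$ count the numerical sets whose atom monoid is a given numerical semigroup $S$. Chen, Kaplan, Lawson, O'Neill, and Singhal determined $P(S)$ when $S$ has type at most $3$. We determine it in every type $t$, provided that no four distinct pseudo-Frobenius numbers of $S$ form a parallelogram. In this case $P(S)=2^{\alpha}3^{\beta}\le 2^{t-1}$, with exponents read off from $t$ explicit graphs. We also solve the problem for all semigroups of type $4$, where the possible values of $P(S)$ are exactly the positive even integers. Finally, we show that without the hypothesis, computing $P(S)$ is $\#\mathrm{P}$-complete in each fixed type $t\ge4$.
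\end{abstract}
\maketitle

\section{Introduction}

\subsection{The anti-atom problem}
A cofinite subset $T$ of $\N_0=\{0,1,2,\ldots\}$ with $0\in T$ is called a \emph{numerical set}. Its \emph{Frobenius number} $F(T)$ is the largest integer outside $T$, and its \emph{atom monoid} \cite{AM} is
\[
A(T)=\{x\in\N_0\mid x+T\subseteq T\}.
\]
The atom monoid is a \emph{numerical semigroup}, meaning a numerical set closed under addition. When $A(T)=S$ we say that $T$ is \emph{associated to} $S$. The \emph{anti-atom problem} of Marzuola and Miller \cite{MM} asks for the number $P(S)$ of numerical sets associated to $S$. By work of Keith and Nath \cite{KN}, $P(S)$ also counts the integer partitions whose set of hook lengths is $\N_0\setminus S$.

Throughout, $S\ne\N_0$ is a numerical semigroup and $F=F(S)$. For integers $u,v$ we write $u\pl v$ if $v-u\in S$. The maximal elements of $\Z\setminus S$ under $\pl$ form the set $PF(S)$ of \emph{pseudo-Frobenius numbers}, and $t(S)=|PF(S)|$ is the \emph{type}. The \emph{void} is
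\[
M(S)=\{x\mid x\notin S,\ F-x\notin S\}.
\]
We order it by $\pl$. As in \cite{CKLOS}, an \emph{order ideal} is an upward closed subset.

\subsection{Previous results on $P(S)$}
Marzuola and Miller show that $P(S)=1$ exactly when $t(S)=1$, and that every $T$ associated to $S$ satisfies $S\subseteq T\subseteq S\cup M(S)$ \cite{MM}. This gives $P(S)\le 2^{|M(S)|}$ \cite[Corollary 3]{CHK}. Asymptotic results for semigroups with few elements below $F$ appear in \cite{MM,SL}.

The closest earlier work is that of Chen, Kaplan, Lawson, O'Neill, and Singhal \cite{CKLOS}. They characterize the order ideals of $M(S)$ that give associated numerical sets. They also introduce the graph $GPF(S)$ on $PF(S)\setminus\{F\}$, in which $Q$ and $R$ are adjacent when $Q+R-F\in S$. Writing $\kappa(S)$ for its number of components, they prove the following.
\begin{itemize}
\item We always have $P(S)\ge2^{\kappa(S)}$. Equality holds if $S$ is \emph{triangle-free}, that is, if $P_1-P_2\in M(S)$ with $P_1,P_2\in PF(S)$ forces $P_1=F$ \cite[Corollary 3.7, Proposition 4.8]{CKLOS}.
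\item If $t(S)=2$ then $P(S)=2$. If $t(S)=3$ then $P(S)\in\{2,3,4\}$, and an explicit criterion gives the value \cite[Theorems 2.5 and 6.5]{CKLOS}.
\item In type $4$, $P(S)$ takes the value $2$ and each value $2n+4$ with $n\ge1$ \cite[Propositions 7.1 and 8.1]{CKLOS}.
\end{itemize}
Kaplan, Kim, McGeorge, Ramirez, and Singhal \cite{KKMRS} study the sizes of the corresponding partitions, and compute $P(S)$ for a further family of type $4$. We know of no earlier solution covering all semigroups of a given type $t\geq 4$.

\subsection{Pseudo-Frobenius graphs and our main results}
We attach a graph to every pseudo-Frobenius number, and not only to $F$.

\begin{defn}
For $P\in PF(S)$, let $GPF_P(S)$ be the graph on $PF(S)\setminus\{P\}$ in which $Q$ and $R$ are adjacent when $Q+R-P\in S$. Let $\kappa_P$ be its number of components, and set
\[
\rho(S)=1+\sum_{P\in PF(S)}(\kappa_P-1).
\]
Let $\tau(S)$ be the number of $P\in PF(S)$ for which $2P=Q+R$ with $Q$ and $R$ in different components of $GPF_P(S)$.

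We call $S$ \emph{parallelogram-free} if there are no four distinct pseudo-Frobenius numbers with $P_1-P_2=P_3-P_4\in M(S)$.
\end{defn}

Semigroups of type at most $3$ are parallelogram-free. So are triangle-free semigroups, and semigroups for which $PF(S)$ is a Sidon set. Our main theorem treats all of these at once.

\begin{theorem}\label{main}
If $S$ is parallelogram-free, then
\[
P(S)=2^{\rho(S)-2\tau(S)}\,3^{\tau(S)}\le 2^{t(S)-1}.
\]
\end{theorem}

Theorem \ref{bijection} lists the associated numerical sets explicitly. In every type $t\geq 2$ there is a semigroup attaining the upper bound for which the lower bound $2^{\kappa(S)}$ is only $2$ (Example \ref{convex}).

In type $4$ we need no hypothesis.

\begin{theorem}\label{type4}
Suppose $PF(S)=\{P,Q,R,F\}$ with $P<Q<R<F$.
\begin{enumerate}
\item If $F+P\ne Q+R$, then $P(S)$ is given by Theorem \ref{main} and lies in $\{2,4,6,8\}$.
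\item If $F+P=Q+R$, let $j(Z)$ be the number of order ideals of
\[
Z=\{z\in M(S)\mid F-R\not\pl z,\ z\not\pl Q\}.
\]
Let $\varepsilon=1$ if neither $P+Q-F$ nor $P+R-F$ lies in $S$, and let $\varepsilon=0$ otherwise. Then
\[
P(S)=2j(Z)+2+2\varepsilon.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor4}
The values of $P(S)$ on semigroups of type $4$ are exactly the positive even integers. Every such semigroup satisfies
\[
P(S)\le 2^{|M(S)|/3+1}+4,
\]
and infinitely many satisfy $P(S)=2^{|M(S)|/3-1}+4$.
\end{corollary}

We give no formula for semigroups of type at least $5$ that are not parallelogram-free. Our last result shows that no efficiently computable one should be expected. It also shows that the count of order ideals in Theorem \ref{type4} cannot be avoided. Let $i(H)$ denote the number of independent sets of a graph $H$.

\begin{theorem}\label{hard}
Fix $t\ge4$. From a bipartite graph $H$ one can construct in polynomial time a numerical semigroup $S$ of type $t$ with $P(S)=2i(H)+2$. Consequently, computing $P(S)$ from the list of gaps of a semigroup of type $t$ is $\#\mathrm{P}$-complete under polynomial-time Turing reductions.
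\end{theorem}

Section \ref{sec:K} recasts the problem in terms of the canonical ideal. Sections \ref{sec:blocks} and \ref{sec:classify} prove Theorem \ref{main}. Section \ref{sec:four} treats type $4$, and Section \ref{sec:large} contains the constructions in arbitrary type.

\section{The canonical ideal}\label{sec:K}

A \emph{normalized ideal} of $S$ is a set $T\subseteq\N_0$ with $0\in T$ and $T+S\subseteq T$. Put
\[
K=\{x\in\Z\mid F-x\notin S\}=S\cup M(S),\qquad G=\{F-P\mid P\in PF(S)\}.
\]
The normalized ideal $K$ is the \emph{canonical ideal} of $S$. Note that $0\in G$ and $F\notin K$. For a normalized ideal $T\subseteq K$, its \emph{dual} is $T^*=\{x\in\Z\mid F-x\notin T\}$. Clearly $T^{**}=T$.

The first two parts of the next lemma are standard. The third is in essence the characterization in \cite[Theorem 3.9]{CKLOS}.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item We have $K=G+S$. If $k\in K$, $g\in G$, and $k\pl g$, then $k=g$.
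\item For $X\subseteq\Z$, we have $z+X\subseteq K$ if and only if $F-z\notin X+S$. In particular, $z+G\subseteq K$ implies $z\in S$. Also $T^*=\{z\mid z+T\subseteq K\}$, and this is a normalized ideal contained in $K$.
\item If $T$ and $U$ are normalized ideals with $T+U=K$, then $T$ is associated to $S$. Conversely, if $T$ is associated to $S$, then $T$ is a normalized ideal contained in $K$ and $T+T^*=K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $x\mapsto F-x$ is an order-reversing bijection from $\Z\setminus S$ to $K$, which gives (1). For (2), note that $z+x\in K$ means $F-z\notin x+S$. The other assertions follow on taking $X=G$ and $X=T$.

Suppose $T+U=K$. If $z+T\subseteq T$ then $z+K\subseteq K$, so $z\in S$. Thus $A(T)=S$. Conversely, suppose $A(T)=S$. Then $T$ is a normalized ideal, $T\subseteq K$ by \cite[Proposition 1]{MM}, and $T+T^*\subseteq K$ by (2). For each $P\in PF(S)$ there is an $x\in T$ with $x+P\notin T$. Then $F-P=x+(F-P-x)\in T+T^*$. Hence $T+T^*$ contains $G$ and equals $K$.
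\end{proof}

We use parts (1) and (2) without comment from now on.

\section{Structure of the pseudo-Frobenius graphs}\label{sec:blocks}

We transport the graphs to $G$ by the map $P\mapsto F-P$. For $e\in G$, the graph $GPF_{F-e}(S)$ becomes the graph $\Gamma_e$ on $G\setminus\{e\}$ in which $u$ and $v$ are adjacent when $u+v-e\notin K$. We say that $e$ \emph{separates} $u$ and $v$ if they lie in different components of $\Gamma_e$. Thus
\begin{equation}\label{sep}
u+v-e\in K\quad\text{if $e$ separates $u$ and $v$, or if $e\in\{u,v\}$.}
\end{equation}

In this section and the next, $S$ is parallelogram-free. Equivalently, no four distinct elements of $G$ satisfy $g_1-g_2=g_3-g_4\in K$.

A \emph{branch at $e$} is a pair $(e,C)$, where $C$ is a component of $\Gamma_e$ with $0\notin C$. The elements of $C$ are said to lie in the branch. There are $\rho(S)$ branches in all. By \eqref{sep}, every $g\in C$ satisfies $g-e\in K$, and so $g>e$.

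\begin{lemma}\label{strict}
If $e$ separates $u$ and $v$, and $u+v-e\in G$, then $u+v-e=e$.
\end{lemma}
\begin{proof}
Let $m=u+v-e$. If $m\ne e$, then $u,v,e,m$ are distinct. One of $u,v$, say $v$, lies in a branch at $e$. Then $m-u=v-e\in K$, a contradiction.
\end{proof}

\begin{lemma}\label{nocross}
Let $e,f\in G$ be distinct, and let $C$ be a component of $\Gamma_e$ with $f\notin C$. Then $C\cup\{e\}$ lies in a single component of $\Gamma_f$.
\end{lemma}
\begin{proof}
Suppose that $f$ separates some $m\in C$ from $e$. We show that $m+r-f\in K$ for every $r\in G$. This gives $m-f\in S$, which is impossible.

By \eqref{sep} we may assume that $r$ is in the component of $m$ in $\Gamma_f$. Then $f$ separates $r$ and $e$, so $r+e-f\pg r'$ for some $r'\in G$. If $r'\in C$, then $r\pg r'+f-e\in K$. This forces $r=r'+f-e$, and Lemma \ref{strict} gives $r=e$, which is false. Hence $r'\notin C$, and
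\[
m+r-f\pg m+r'-e\in K. \qedhere
\]
\end{proof}

\begin{defn}
For $g\in G\setminus\{0\}$, let $\pi(g)$ be the largest $e$ such that $g$ lies in a branch at $e$, and let $\beta(g)$ be that branch. These exist because $g$ lies in a branch at $0$. For a branch $\beta=(e,C)$, put $X_\beta=\{g\mid\beta(g)=\beta\}$. We call $X_\beta\cup\{e\}$ the \emph{block} of $\beta$.
\end{defn}

\begin{lemma}\label{blocks}
Each $X_\beta$ is nonempty, and so $\rho(S)\le t(S)-1$. No element of $G$ separates two elements of the same block.
\end{lemma}
\begin{proof}
Let $\beta=(e,C)$ and $g=\min C$. Suppose $g$ lies in a branch $(f,D)$ with $f>e$. Since $f<g$, we have $f\notin C$. Lemma \ref{nocross} gives $e\in D$, so $e>f$, a contradiction. Thus $g\in X_\beta$. The sets $X_\beta$ partition $G\setminus\{0\}$, and the bound follows.

Now let $h\in G$. We claim that all elements of the block other than $h$ lie in one component of $\Gamma_h$. This is clear if $h=e$, and it follows from Lemma \ref{nocross} if $h<e$. If $h>e$, then no element of the block lies in a branch at $h$, so they all lie in the component of $0$.
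\end{proof}

Call $e\in G$ a \emph{center} if it separates two elements $e-d$ and $e+d$ with $d>0$. There are $\tau(S)$ centers.

\begin{lemma}\label{twins}
Suppose $e$ separates $u=e-d$ and $v=e+d$, where $d>0$. Then
\[
\pi(e)=u,\qquad X_{\beta(e)}=\{e\},\qquad \pi(v)=e,\qquad X_{\beta(v)}=\{v\}.
\]
In particular $e$ determines $d$. The pairs $\{\beta(e),\beta(e+d)\}$ belonging to different centers are disjoint.
\end{lemma}
\begin{proof}
Let $C$ and $C'$ be the components of $v$ and $u$ in $\Gamma_e$. As $u<e$, we have $0\in C'$. So $(e,C)$ is a branch and $d\in K$.

Take $c\in C\setminus\{v\}$ and $r\in G\setminus C$. Choose $c'\in G$ with $c+u-e\pg c'$. If $c'\notin C\cup\{e\}$, then $c\pg c'+v-e\in K$, and Lemma \ref{strict} gives the contradiction $c=e$. Hence $c'\in C\cup\{e\}$, and
\[
c+r-v=(c+u-e)+r-e\pg c'+r-e\in K.
\]
Thus $\Gamma_v$ has no edge between $C\setminus\{v\}$ and $G\setminus C$. In the same way, $\Gamma_u$ has no edge between $C'\setminus\{u\}$ and $G\setminus C'$.

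Every $c\in C\setminus\{v\}$ therefore has $\pi(c)\ge v>e$, so $X_{(e,C)}=\{v\}$ by Lemma \ref{blocks}. The component $D$ of $e$ in $\Gamma_u$ is disjoint from $C'$. So $(u,D)$ is a branch, and every element of $D\setminus\{e\}$ lies in a branch at $e$. Hence $X_{(u,D)}=\{e\}$.

If the pairs of two centers $e<e'$ met, then $e'=e+d$ and $e'-\pi(e')=d$. The elements $e-d,\ e,\ e+d,\ e+2d$ of $G$ would then contradict the hypothesis on $S$.
\end{proof}

\section{Classifying the associated numerical sets}\label{sec:classify}

A set $\Lambda$ of branches is \emph{admissible} if, for every center $e$, the condition $\beta(e)\in\Lambda$ implies $\beta(e+d)\in\Lambda$. By Lemma \ref{twins} there are $2^{\rho(S)-2\tau(S)}3^{\tau(S)}$ admissible sets. Define $x^\Lambda_0=0$ and
\[
x^\Lambda_g=\begin{cases}x^\Lambda_{\pi(g)}+g-\pi(g)&\text{if }\beta(g)\in\Lambda,\\ x^\Lambda_{\pi(g)}&\text{if }\beta(g)\notin\Lambda.\end{cases}
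\]
Since $0\le x_g^\Lambda\le g$, we obtain normalized ideals
\[
T_\Lambda=\{x^\Lambda_g\mid g\in G\}+S,\qquad U_\Lambda=\{g-x^\Lambda_g\mid g\in G\}+S.
\]

\begin{theorem}\label{bijection}
Let $S$ be parallelogram-free. The map $\Lambda\mapsto T_\Lambda$ is a bijection from the admissible sets of branches to the numerical sets associated to $S$.
\end{theorem}

An element of $G$ may be a sum of elements of $T$ and $T^*$ in more than one way. We use a second coordinate to break such ties. On $\Z^2$ write $(n,\xi)\rhd(n',\xi')$ if either $n-n'\in S\setminus\{0\}$, or $n=n'$ and $\xi>\xi'$. This is a translation-invariant strict partial order. It is refined by the lexicographic order, which we denote by $>$. Whenever integers $x_g$ for $g\in G$ have been fixed, we write
\[
y_g=g-x_g,\qquad \hat g=(g,x_g).
\]
We call $\alpha\in\Z^2$ \emph{reducible} if $\alpha\rhd\hat m$ for some $m\in G$. No $\hat g$ is reducible, and the first coordinate of a reducible element lies in $K$.

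\subsection{From branches to numerical sets}

\begin{proposition}\label{construct}
If $\Lambda$ is admissible, then $T_\Lambda+U_\Lambda=K$, and for all $g\in G$,
\[
x_g^\Lambda=\min\{x\in T_\Lambda\mid g-x\in U_\Lambda\}.
\]
\end{proposition}
\begin{proof}
Take $x_g=x_g^\Lambda$. Then $y$ is constant on the block of each branch in $\Lambda$, and $x$ is constant on each of the other blocks. We first observe that
\begin{equation}\label{weak}
\text{if $e$ separates $u$ and $v$, then $\hat u+\hat v-\hat e\unrhd\hat m$ for some $m\in G$.}
\end{equation}
This is clear if $u+v-e\notin G$. Otherwise $\{u,v\}=\{e-d,e+d\}$ by Lemma \ref{strict}. Lemma \ref{twins} and admissibility then give $x_{e+d}-x_e\ge x_e-x_{e-d}$, so $m=e$ works.

We now show that for all $u,v\in G$,
\begin{equation}\label{cross}
(x_u+y_v,\,x_u)\unrhd\hat m\quad\text{for some }m\in G.
\end{equation}
Consider the tree on $G$ in which each $g\ne0$ is a child of $\pi(g)$, and take the path from $u$ to $v$. If it has three consecutive terms $g,\pi(g),g'$ with $\beta(g)=\beta(g')$, delete the middle one. We obtain a sequence $u=g_0,g_1,\ldots,g_r=v$ in which consecutive terms share a block.

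For $0<i<r$, the element $g_i$ separates $g_{i-1}$ and $g_{i+1}$. Indeed, these may be children of $g_i$ in different branches. If not, one is a child of $g_i$, and the other is $\pi(g_i)$ or a sibling of $g_i$, and so lies in no branch at $g_i$. For $i<r$ let $B_i$ be the component of $g_{i+1}$ in $\Gamma_{g_i}$. Lemma \ref{nocross} gives $B_i\subseteq B_{i-1}$. Put $B_r=\emptyset$.

Let $\alpha_i=(x_u+y_{g_i},x_u)$. We prove by induction that $\alpha_i\unrhd\hat m_i$ for some $m_i\in G\setminus B_i$. We start with $m_0=u$. If $y_{g_i}=y_{g_{i-1}}$, take $m_i=m_{i-1}$. Otherwise $x_{g_i}=x_{g_{i-1}}$, and
\[
\alpha_i=\alpha_{i-1}+\hat g_i-\hat g_{i-1}\unrhd\hat m_{i-1}+\hat g_i-\hat g_{i-1}\unrhd\hat m_i
\]
for some $m_i\in G$. The last step is trivial if $m_{i-1}=g_{i-1}$, and follows from \eqref{weak} if not. Suppose $m_i\in B_i$. Then $g_i$ separates $m_i$ and $g_{i-1}$, so
\[
m_{i-1}\pg m_i+g_{i-1}-g_i\in K.
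\]
Equality must hold, and Lemma \ref{strict} gives $m_{i-1}=g_i\in B_{i-1}$, a contradiction. This completes the induction, and the case $i=r$ is \eqref{cross}.

By \eqref{cross}, $T_\Lambda+U_\Lambda\subseteq K$. The sum contains $G$, so it equals $K$. If $g\in G$ equals $(x_u+s)+(y_v+s')$ with $s,s'\in S$, then $s=s'=0$ and $m=g$ in \eqref{cross}. Hence $x_u\ge x_g$.
\end{proof}

\subsection{From numerical sets to branches}
Fix normalized ideals $T$ and $U$ with $T+U=K$, and now put
\[
x_g=\min\{x\in T\mid g-x\in U\}\qquad(g\in G).
\]
This choice ensures that
\begin{equation}\label{pair}
\text{for $x\in T$ and $y\in U$, we have $(x+y,x)\unrhd\hat m$ for some $m\in G$.}
\end{equation}
The main step is to arrange the pairs $(x_g,y_g)$ into a tree.

\begin{defn}
Let $1\le n\le\infty$. An \emph{$n$-frame} is a tree whose edges are identified with the elements of $G$ less than $n$. Each vertex is either \emph{left} or \emph{right} and carries an integer \emph{value}. We require that
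\begin{enumerate}
\item the edge $g$ joins a left vertex of value $x_g$ to a right vertex of value $y_g$, and
\item edges increase along every path that begins with the edge $0$.
\end{enumerate}
\end{defn}

In a frame, $e$ \emph{splits} the edges $u$ and $v$ if they lie in different components after $e$ is removed. An edge $v\neq e$ is \emph{below} $e$ if $e=0$ or $e$ splits $0$ and $v$. In that case $v>e$. If $e$ splits $u$ and $v$, at least one of them is below $e$. For $e\ne0$, an edge adjacent to $e$ and not below it is either the \emph{parent} of $e$, which precedes $e$ on the path from $0$, or else is called a \emph{sibling} of $e$.

\begin{lemma}\label{convexity}
Suppose that $e$ splits $u$ and $v$ in an $n$-frame, and that $u+v-e\le n$. Then $\hat u+\hat v-\hat e$ is reducible.
\end{lemma}
\begin{proof}
For a triple $\sigma=(u,e,v)$ in which $e$ splits $u$ and $v$, put
\[
q(\sigma)=\hat u+\hat v-\hat e,\qquad \mu(\sigma)=\max\{\hat u,\hat v,q(\sigma)\}.
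\]
We use induction over these finitely many triples, ordered first by $\mu$ and then by $q$. Let $N$ be the first coordinate of $\mu(\sigma)$, and note that $e<N$. The hypothesis says that $N\le n$, so it also holds for all earlier triples.

After exchanging $u$ and $v$ if necessary, we are in one of two cases:
\begin{itemize}
\item Case 1: $u$ is below $e$ and not adjacent to $e$.
\item Case 2: $v$ is below $e$ and adjacent to $e$, and $u$ is either adjacent to $e$ or not below $e$.
\end{itemize}
Let $f$ be the edge following $e$ on the path from $e$ to $u$, and let $\sigma_1=(f,e,v)$. We claim that $q(\sigma_1)$ is reducible, and that $f+v-e<N$ if $f\ne u$.

In Case 1 we have $f<u$. This gives the inequality and shows that $\sigma_1$ precedes $\sigma$, so the claim holds.

In Case 2, suppose first that $f\ne u$. Either $f$ is the parent of $e$ and $f<e$, or $f$ is a sibling of $e$ and $f<u$. Both give $f+v-e<N$. Next, whether or not $f=u$, the edges $f,e,v$ form a path. If its left and right end vertices have values $x$ and $y$, then $q(\sigma_1)=(x+y,x)$. By \eqref{pair} it suffices to rule out $q(\sigma_1)=\hat m$ with $m\in G$.

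Suppose this equality holds. Clearly $m\ne f,v$. The left end vertex belongs to an edge $h\in\{f,v\}$ with $y_h=y_e$, so $x_m=x_h\ne x_e$. Thus $f,e,v,m$ are distinct, and
\[
v-e=m-f,\qquad e-f=v-m.
\]
We obtain a contradiction by showing that one of these differences lies in $K$. This is clear if $e=0$ or $f=0$, so assume otherwise. If $f$ is the parent of $e$, then $(0,f,e)$ precedes $\sigma$ because $e<N$, and so $e-f\in K$. If $f$ is a sibling of $e$, then $u\ne0$. Hence $(0,e,v)$ precedes $\sigma$, and $v-e\in K$. This proves the claim.

If $f=u$ we are done. Otherwise $q(\sigma_1)\rhd\hat m$ for some $m\in G$ with $m<N$. So $m$ is an edge of the frame, and
\[
q(\sigma)\rhd\hat m+\hat u-\hat f.
\]
If $m=f$, then $q(\sigma)\rhd\hat u$. If $f$ splits $m$ and $u$, then $(m,f,u)$ precedes $\sigma$, and $q(\sigma)$ is reducible by induction. The remaining possibility is that $f$ splits $m$ and $e$. We rewrite $q(\sigma_1)\rhd\hat m$ as
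\[
\hat v\rhd\hat m+\hat e-\hat f.
\]
Since $m,e<N$, this shows that $\mu(m,f,e)<\mu(\sigma)$. By induction $\hat v$ is reducible, which is impossible.
\end{proof}

\begin{lemma}\label{arrows}
Let $\cT$ be a subtree of a frame. Assign to each vertex $p$ of $\cT$ an edge $m(p)$ of the frame. Suppose that for each $p$, the path that starts at $p$ and ends with the edge $m(p)$ has its first edge in $\cT$. Then $\cT$ has an edge $e$, with endpoints $p$ and $p'$, that equals one of $m(p),m(p')$ or splits them.
\end{lemma}
\begin{proof}
The tree $\cT$ has more vertices than edges, so two vertices have the same first edge $e$.
\end{proof}

\begin{lemma}\label{frame}
There is an $\infty$-frame.
\end{lemma}
\begin{proof}
We start from the edge $0$ and add the elements of $G$ in increasing order. Suppose we have an $n$-frame, where $n\in G\setminus\{0\}$. If some left vertex has value $x_n$, or some right vertex has value $y_n$, we attach $n$ there as a pendant edge.

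Suppose there is no such vertex. Then $x_n,y_n>0$. Let $\cT$ be the largest subtree containing the edge $0$ whose edges all satisfy $x_e<x_n$ and $y_e<y_n$. Using \eqref{pair}, choose $m(p)\in G$ for each vertex $p$ of $\cT$ so that
\[
\begin{aligned}
(x_n+y,x_n)&\unrhd\widehat{m(p)}&&\text{if $p$ is a right vertex of value $y$,}\\
(x+y_n,x)&\unrhd\widehat{m(p)}&&\text{if $p$ is a left vertex of value $x$.}
\end{aligned}
\]
Each $m(p)$ is less than $n$, so it is an edge of the frame.

Let $p$ be a right vertex of $\cT$ of value $y$, and let $f$ be the first edge on the path from $p$ to $m(p)$. If $f$ is also the first edge on the path from $p$ to the edge $0$, then $f$ lies in $\cT$. If not, $m(p)$ equals $f$ or is below $f$, so
\[
x_f+y=f\le m(p)\le x_n+y.
\]
As $x_f\ne x_n$, we get $x_f<x_n$, and again $f$ lies in $\cT$. The same argument applies to left vertices.

Let $e,p,p'$ be as in Lemma \ref{arrows}. Adding the relations at $p$ and $p'$ gives
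\[
\hat n\unrhd\widehat{m(p)}+\widehat{m(p')}-\hat e.
\]
The right side either equals $\hat m$ for some $m<n$, or is reducible by Lemma \ref{convexity}. In both cases $\hat n$ is reducible, a contradiction.
\end{proof}

\begin{proposition}\label{recover}
We have $U=T^*$, and $T=T_\Lambda$ for some admissible $\Lambda$.
\end{proposition}
\begin{proof}
Fix an $\infty$-frame and put $T'=\{x_g\mid g\in G\}+S$, so that $T'\subseteq T\subseteq U^*$. Suppose $z\in U^*\setminus T'$, and let $w=F-z$. Then $z+y_g\in K$ and $w+x_g\in K$ for all $g\in G$. Choose $m(p)\pl z+y$ for each right vertex $p$ of value $y$, and $m(p)\pl w+x$ for each left vertex $p$ of value $x$. Lemmas \ref{arrows} and \ref{convexity} give an edge $e$ with endpoints $p,p'$ such that
\[
F=z+w\pg m(p)+m(p')-e\in K.
\]
This contradicts $F\notin K$. Hence $T'=T=U^*$.

By Lemma \ref{convexity}, $\Gamma_e$ has no edge joining two elements that $e$ splits. So if $e$ splits two elements, it separates them. By Lemma \ref{blocks}, the elements of a block are therefore pairwise adjacent edges of the frame, and so they share a vertex. Let $\Lambda$ be the set of branches for which this is a right vertex. Then $y$ is constant on the blocks of the branches in $\Lambda$, and $x$ is constant on the others. Hence $x_g=x_g^\Lambda$ for all $g$, and $T=T_\Lambda$.

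Finally, suppose a center $e$ has $\beta(e)\in\Lambda$ and $\beta(e+d)\notin\Lambda$. Then $x_{e-d}=x_e-d$ and $y_{e+d}=y_e+d$. These add up to $e$, contradicting the minimality of $x_e$. So $\Lambda$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bijection} and \ref{main}]
Each $T_\Lambda$ is associated to $S$ by Proposition \ref{construct} and Lemma \ref{basic}. Applying Proposition \ref{recover} to the pair $T,T^*$ shows that every associated set $T$ arises in this way. Applying it to the pair $T_\Lambda,U_\Lambda$ gives $U_\Lambda=T_\Lambda^*$. By Proposition \ref{construct}, $T_\Lambda$ then determines all the $x_g^\Lambda$. These determine $\Lambda$ because each $X_\beta$ is nonempty. The formula for $P(S)$ follows, and $P(S)\le2^{\rho(S)}\le2^{t(S)-1}$ by Lemma \ref{blocks}.
\end{proof}

\begin{example}
Let $S=\{0,5\}\cup[7,\infty)$, so that $G=\{0,2,3,4\}$. The components of $\Gamma_0$ are $\{2,4\}$ and $\{3\}$, and those of $\Gamma_2$ are $\{0,3\}$ and $\{4\}$. The graphs $\Gamma_3$ and $\Gamma_4$ are connected. Thus $\rho(S)=3$, the only center is $2$, and $P(S)=6$. The sets $T_\Lambda\setminus S$ are $\emptyset$, $\{2\}$, $\{2,4\}$, $\{3\}$, $\{2,3\}$, and $\{2,3,4\}$.
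\end{example}

\begin{example}
We recover two results of \cite{CKLOS}. For $P,Q\in PF(S)\setminus\{F\}$ distinct, $F$ and $Q$ are adjacent in $GPF_P(S)$ exactly when $P-Q\notin M(S)$. If $S$ is triangle-free, it follows that $\rho(S)=\kappa(S)$ and $\tau(S)=0$, so $P(S)=2^{\kappa(S)}$.

If $PF(S)=\{P,Q,F\}$ with $P<Q<F$, then $\rho(S)=2$ when $P+Q-F\notin S$ or $Q-P\in M(S)$, and $\rho(S)=1$ otherwise. Also $\tau(S)=1$ exactly when $F+P=2Q$. This gives the classification in type $3$.
\end{example}

\section{The solution in type 4}\label{sec:four}

\begin{proof}[Proof of Theorem \ref{type4}]
If $F+P\ne Q+R$, then $S$ is parallelogram-free and $1\le\rho(S)\le3$. If there is a center, Lemma \ref{twins} gives two branches with $|X_\beta|=1$. The remaining nonzero element of $G$ requires a third branch, so $P(S)=6$. If there is no center, $P(S)\in\{2,4,8\}$.

Now suppose $F+P=Q+R$. Then $G=\{0,a,b,c\}$, where $a=F-R<b=F-Q$ and $c=a+b$. Note that $\varepsilon=1$ exactly when $a+c,\,b+c\in K$. Write $T_d=\{0,d\}+S$.

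If $2a\in S$ then $a+G\subseteq K$, which is impossible. So $2a\notin S$, and likewise $2b\notin S$. Comparing with each element of $G$, we find that
\begin{equation}\label{doubles}
2a\in K\ \Longrightarrow\ 2a-b\in S,\qquad 2b\in K\ \Longrightarrow\ 2b-a\in S.
\end{equation}

Let $\cF$ be the family of normalized ideals $T\subseteq K$ with $a\in T$ and $b\in T^*$. Equivalently, $T_a\subseteq T\subseteq T_b^*$. Since $T_a+T_b=K$, each of these is associated to $S$. We have $T_b^*\setminus T_a=Z$, so $|\cF|=j(Z)$.

No $T$ has both $T\in\cF$ and $T^*\in\cF$. Otherwise $2a,2b\in T+T^*=K$, and adding the conclusions of \eqref{doubles} gives $c\in S$. So $\cF$ and its duals account for $2j(Z)$ associated sets, each containing $a$ or $b$.

The sets $S$ and $S^*=K$ are associated to $S$. If $\varepsilon=1$, then $T_c+(\{0,a,b\}+S)=K$, so $T_c$ and $T_c^*$ are associated to $S$ as well. The sets $S$ and $T_c$ contain neither $a$ nor $b$, while their duals contain both. We have therefore found $2+2\varepsilon$ further sets.

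It remains to show that there are no others. Let $T$ be associated to $S$, with $T,T^*\notin\cF$. Each $g\in G$ can be written as $x+y$ with $x\in T$ and $y\in T^*$. Here $x$ is a $\pl$-minimal element of $T$, and $y$ is one of $T^*$. In particular, each of $x,y$ is either $0$ or lies above one of $a,b,c$ under $\pl$. Taking $g=a$ shows that $a\in T$ or $a\in T^*$. By duality we may assume that $a\in T$, and then $b\notin T^*$.

We claim that $b\in T$. If not, then $b=x+y$ with $x,y\pg a$. Minimality gives $x=a$, so $b-a\in T^*$ and $b-2a\in S$. Now write $c=x+y$. If both terms are nonzero, then both lie in $[a,b]$ and neither equals $b$. This forces $x=a$ and hence $y=b$, a contradiction. Two cases remain.
\begin{itemize}
\item Suppose $c\in T$. Then $2b=c+(b-a)\in K$, and $2b-a\in S$ by \eqref{doubles}. Thus
\[
(b-a)+G=\{b-a,\ b,\ 2b-a,\ 2b\}\subseteq K,
\]
so $b-a\in S$, which is false.
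\item Suppose $c\in T^*$. Then $2a+b=a+c\in K$. Since $c,2a,a\notin S$, we must have $2a+b\in S$. So $2b=(2a+b)+(b-2a)\in S$, which is false.
\end{itemize}
Thus $b\in T$, and so $a\notin T^*$.

Write $c=x+y$ once more. As $0,a,b\in T$, minimality gives $x\in G$. As $a,b\notin T^*$, we have $x=c$ or $y=c$. If $x=c$, then $T=K$. If $y=c$, then $a+c,\,b+c\in K$, so $\varepsilon=1$ and
\[
\{0,a,b\}+S\subseteq T\subseteq T_c^*.
\]
Suppose $z\in T_c^*$ lies outside $\{0,a,b\}+S$. Then $z\pg c$. Also $F-z\in K\setminus T_c$, so $F-z\pg a$ or $F-z\pg b$. Adding these relations gives $F\in K$, a contradiction. Hence $T=T_c^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
Theorem \ref{type4} shows that $P(S)$ is even. The values $2,6,8,10,\ldots$ occur by \cite[Propositions 7.1 and 8.1]{CKLOS}. The value $4$ occurs by Theorem \ref{hard}, applied to the graph with no vertices.

Since $|M(S)|\ge3$, the upper bound holds whenever $P(S)\le8$. So we may assume $F+P=Q+R$ and keep the notation above. The chain $S\subseteq T_a\subseteq T_b^*\subseteq K$ gives
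\[
|M(S)|=|T_a\setminus S|+|Z|+|T_b\setminus S|.
\]
Send $z\in Z$ to $z$ if $z\pg b$. Otherwise $z\pg c$, and we send it to $z-a$. This maps $Z$ into $T_b\setminus S$. The map is injective, because $z,z+a\in Z$ would give $z+G\subseteq K$ and so $z\in S$. Exchanging $a$ and $b$ gives an injection from $T_a^*\setminus T_b=F-Z$ into $T_a\setminus S$. Hence $|Z|\le|M(S)|/3$, and the bound follows from $j(Z)\le2^{|Z|}$.

For $m\ge2$, let $F=15m-1$ and
\[
S=\{0\}\cup\{5k\mid m\le k<2m\}\cup[10m,F-4]\cup[F+1,\infty).
\]
This is a numerical semigroup with $K=\{0,1,2,3\}+S$, so it has type $4$. Its void consists of $1,2,3$, of $F-3,F-2,F-1$, and of $5k+1,5k+2,5k+3$ for $m\le k<2m$. Thus $|M(S)|=3m+6$. The poset $Z$ consists of the antichain $\{5k+3\mid m\le k<2m\}$ and the element $F-1$ above all of it. Also $\varepsilon=0$, since $F-5\in S$. Therefore
\[
P(S)=2(2^m+1)+2=2^{|M(S)|/3-1}+4. \qedhere
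\]
\end{proof}

\section{Constructions in arbitrary type}\label{sec:large}

We build semigroups with a prescribed set $G$. The construction is an instance of the numerical duplication of D'Anna and Strazzanti \cite{DS}.

\begin{lemma}\label{dup}
Let $J\ne\N_0$ be a numerical set, $S_0=A(J)$, and $F=4F(J)+1$. Let $G_0$ be the smallest set with $J=G_0+S_0$. Then
\[
S=\{2s\mid s\in S_0\}\cup\{F-2n\mid n\in\Z\setminus J\}
\]
is a numerical semigroup with Frobenius number $F$. Its set $G$ is $\{2g\mid g\in G_0\}$, and $2n\in K$ if and only if $n\in J$. Moreover, $P(S)$ is the number of ordered pairs $(I,I')$ of normalized ideals of $S_0$ with $I+I'=J$.
\end{lemma}
\begin{proof}
Put $f=F(J)=F(S_0)$. For a pair $(I,I')$ as in the statement, let
\[
T(I,I')=\{2i\mid i\in I\}\cup\{F-2n\mid n\in\Z\setminus I'\}.
\]
Its odd elements exceed $2f$, and it contains every even integer greater than $2f$. We have $T(I,I')+S\subseteq T(I,I')$. For two odd terms this follows from the previous sentence. The other three cases follow from $I+S_0\subseteq I$, $I'+S_0\subseteq I'$, and $I+I'\subseteq J$.

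In particular, $S=T(S_0,J)$ is a numerical semigroup, and its Frobenius number is $F$. Each $T(I,I')$ is a normalized ideal of $S$ with dual $T(I',I)$. Thus $K=T(J,S_0)$.

An odd element of $K$ has the form $F-2n$ with $n\notin S_0$. Choose $j\in J$ with $n+j\notin J$. Then $F-2n=2j+(F-2(n+j))$ is not minimal in $K$. All elements of $G_0$ are at most $f$, while the odd elements of $K$ exceed $2f$. It follows that $G=\{2g\mid g\in G_0\}$.

Each $T(I,I')$ is now associated to $S$ by Lemma \ref{basic}, and it determines the pair. Conversely, let $T$ be associated to $S$. Put $I=\{n\mid 2n\in T\}$ and $I'=\{n\mid 2n\in T^*\}$. These are normalized ideals of $S_0$ with $I+I'\subseteq J$. No element of $G$ is a sum of two odd elements of $K$, so $G_0\subseteq I+I'$. Hence $I+I'=J$ and $T=T(I,I')$.
\end{proof}

\subsection{Sharpness of the bound $2^{t-1}$}

\begin{example}\label{convex}
Let $t\ge2$. Choose positive integers $d_1\le\cdots\le d_{t-1}$ with no value occurring three times, and suppose that $r$ values occur twice. Put
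\[
g_i=i+2t(d_1+\cdots+d_i)\qquad(0\le i<t),
\]
and let $J$ consist of all $g_i+2tk$ with $k\ge0$, together with all integers greater than $2g_{t-1}$. Then $J=\{g_0,\ldots,g_{t-1}\}+A(J)$. For $i<j$, reduction modulo $2t$ shows that $g_j-g_i+g_{t-1}\notin J$, so $g_j-g_i\notin A(J)$. Thus $G_0=\{g_0,\ldots,g_{t-1}\}$, and Lemma \ref{dup} gives a semigroup $S$ of type $t$.

Suppose $g_i+g_l=g_j+g_k$ with $i<j\le k<l$. Then $i+l=j+k$ and $d_{i+1}=\cdots=d_l$, so $j=k=i+1$. Hence $S$ is parallelogram-free. For $i<e<j$, monotonicity of the $d_k$ gives
\[
g_i+g_j-g_e\in g_{i+j-e}+2t\N_0\subseteq J.
\]
So the $t-2$ graphs $\Gamma_{2g_e}$ with $0<e<t-1$ are disconnected. Since $\rho(S)\le t-1$, we get $\rho(S)=t-1$ and $\kappa(S)=1$. Also $\tau(S)=r$, and so $P(S)=2^{t-1-2r}3^r$. For $r=0$ this equals $2^{t-1}$.
\end{example}

\subsection{Independent sets in bipartite graphs}

\begin{proof}[Proof of Theorem \ref{hard}]
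Let $H$ have parts $V_1$ and $V_2$, and let $n=|V_1|+|V_2|+t$. Identify each part with a subset of $\{1,\ldots,n\}$, and choose $V_3\subseteq\{1,\ldots,n\}\setminus V_1$ with $|V_3|=t-4$. Put $D=\{0,1,3,4\}$ and
\[
p_i=200n^2+20i,\qquad q_j=200n^2+40nj\qquad(1\le i,j\le n).
\]
These are distinct multiples of $20$. The sums $p_i+q_j$ are distinct from one another, and from all sums $p_i+p_{i'}$ and $q_j+q_{j'}$. Let
\[
Y=\{p_i+q_j\mid i\in V_1\text{ and }j\in V_2\text{ are adjacent}\}\subseteq(400n^2,460n^2].
\]
We define $J$ and $S_0$ as follows. From $300n^2$ on, $J$ omits exactly $Y$, and $S_0$ omits exactly $Y-D=\{h-d\mid h\in Y,\ d\in D\}$. Below $300n^2$, they consist of the following clusters.
\[
\begin{array}{l|l|l}
\text{position}&\text{offsets in }J&\text{offsets in }S_0\\ \hline
0&0,1,3,4&0\\
p_i\ (i\in V_1)&-4,-3,-1,0,3,4,6,7&-4,3\\
q_j\ (j\in V_2)&-2,-1,0,1,2,3&-2,-1\\
p_k\ (k\in V_3)&0,1,2,4,5&1
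\end{array}
\]

We first check that $A(J)=S_0$. Inspection of the table gives $S_0=\{s\mid s+D\subseteq J\}$, so $A(J)\subseteq S_0$. Now let $s\in S_0\setminus\{0\}$ and $x\in J\setminus D$. Then $s+x>400n^2$, so we need only show that $s+x\notin Y$. If either term is at least $300n^2$, the sum exceeds $500n^2$. Otherwise, $s+x\in Y$ would require one term from the second row and one from the third, with offsets adding to $0$. The table shows that this does not occur.

Next, $G_0=D\cup\{p_k\mid k\in V_3\}$. No two of these elements differ by a nonzero element of $S_0$. They generate the clusters of $J$ by inspection. They also generate the rest of $J$, because $h-2,h-5,h-6\in S_0$ for $h\in Y$. So Lemma \ref{dup} produces a semigroup $S$ of type $t$ with $F(S)=O(n^2)$.

We count the pairs with $I+I'=J$. For such a pair, $(I\cap D)+(I'\cap D)=D$. Up to order, the two summands are $\{0\}$ and $D$, or $\{0,1\}$ and $\{0,3\}$. We fix the order so that $3\in I'$, and double the count at the end.

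Let $k\in V_3$. None of $p_k-1$, $p_k-3$, $p_k-4$ lies in $J$, and $p_k$ is too small to be a sum of two elements of $J\setminus D$. So $p_k\in I\cup I'$. As $p_k+3\notin J$, we have $p_k\in I'$.

If $I'\cap D=D$, it follows that $I'=J$ and $I=S_0$. This gives one pair. Otherwise $I$ and $I'$ contain, respectively,
\[
I_0=\{0,1\}+S_0,\qquad I_0'=(\{0,3\}\cup\{p_k\mid k\in V_3\})+S_0,
\]
and $I_0+I_0'=J$. We claim that
\begin{equation}\label{free}
\begin{aligned}
\{x\mid x,x+3\in J\}\setminus I_0&=\{p_i\mid i\in V_1\},\\
\{y\mid y,y+1\in J\}\setminus I_0'&=\{q_j\mid j\in V_2\}.
\end{aligned}
\end{equation}
Below $300n^2$ this is read from the table. For larger $x$, the conditions $x,x-1\notin S_0$ force $x\in\{h,h-3\}$ for some $h\in Y$, so $x$ or $x+3$ is outside $J$. Similarly, $y,y-3\notin S_0$ forces $y\in\{h,h-1\}$, so $y$ or $y+1$ is outside $J$.

By \eqref{free}, there are subsets $W_1\subseteq V_1$ and $W_2\subseteq V_2$ with
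\[
I=I_0\cup\{p_i\mid i\in W_1\},\qquad I'=I_0'\cup\{q_j\mid j\in W_2\}.
\]
Conversely, any choice of $W_1$ and $W_2$ gives normalized ideals of $S_0$. Indeed, for nonzero $s\in S_0$, the elements $p_i+s$ and $q_j+s$ exceed $400n^2$, so \eqref{free} places them in $I_0$ and $I_0'$. We also have $p_i+I_0'\subseteq J$ and $q_j+I_0\subseteq J$. Hence $I+I'=J$ exactly when $p_i+q_j\notin Y$ for all $i\in W_1$ and $j\in W_2$. This says that $W_1$ and $W_2$ together form an independent set of $H$. Therefore $P(S)=2(1+i(H))$.

Computing $P(S)$ is in $\#\mathrm{P}$. An associated set is determined by a subset of the gaps of $S$, and such a subset can be tested in polynomial time. Provan and Ball proved that computing $i(H)$ for bipartite graphs $H$ is $\#\mathrm{P}$-complete \cite{PB}, and the theorem follows.
\end{proof}

\end{document}
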